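\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\Box$\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{property}[theorem]{Property}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\im}{\mathop{\rm im}}

\begin{document}
\begin{center}
{\LARGE Two-torsion in Khovanov homology\\[4pt] supported on three diagonals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.1in}

\begin{center}
\begin{minipage}{4.8in}\footnotesize
\textsc{Abstract.}
Shumakovitch conjectured that a link has 2-torsion in its Khovanov homology unless it is built from unknots and Hopf links by connected and split sums. Cheng recently proved this for knots. We prove it for every link, with any number of components, whose rational Khovanov homology lies on three adjacent diagonals. This covers all almost alternating links and all links of Turaev genus one. The proof rests on two results about Ballinger's complex which hold for arbitrary links, one over $\Q$ and one over $\Z_2$.
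\end{minipage}
\end{center}

\section*{Introduction}

Call a link a {\it forest of unknots} if it is obtained from unknots and Hopf links by connected and split sums. Such links have torsion free Khovanov homology \cite{AP}, and Shumakovitch conjectured that the homology of any other link contains an element of order two \cite{Sh-1}. He proved this for alternating links, whose homology lies on two diagonals when they are non-split. Asaeda and Przytycki \cite{AP} found 2-torsion for a class of adequate links, and they bounded the thickness of almost alternating links. Later work treated semi-adequate links \cite{PS,Ch-1}, thin links and thin regions of homology \cite{Sh-2,CLSS}, and knots of unknotting number one \cite{GW}. Cheng \cite{Ch-2} has now settled the case of all knots. His argument is specific to one component, while the nontrivial exceptions in the conjecture all have several.

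Here we prove the conjecture for all links whose homology lies on three adjacent diagonals. Nothing is assumed about diagrams, linking numbers or the number of components. We do not prove the full conjecture: thicker links are beyond our method, for a reason explained in Remark 6.4.

The plan of the paper is the following. The first section fixes gradings and translates the absence of 2-torsion into a statement about the Bar-Natan complex.

In the second section we construct, over $\Z[h]$ and for arbitrary links, a version of Ballinger's complex \cite{Bal}. Its relevance to torsion was discovered by Cheng, who built it for knots over $\Z_2[h]/(h^2)$. It equips reduced Khovanov homology with a differential $d_1+d_3+d_5+\cdots$.

In the third section we construct an Euler operator on this complex. We use it to find the value of $3i-j$ on a rational Lee class which minimizes $3i-j$ and is killed by $d_1$ and $d_3$.

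In the fourth section we work modulo 2 and show that $hd_3$ is a commutator with $d_1$.

In the fifth section we prove the main result, Theorem 5.1. If a link on three diagonals had no 2-torsion but had homology in an odd degree, then the mod 2 structure would produce a class in a bidegree forbidden by the rational structure. The classification of links of minimal rank by Xie and Zhang \cite{XZ} completes the proof.

In the sixth section we apply the theorem to almost alternating links and links of Turaev genus one.

\section{Torsion and the Bar-Natan complex}\label{1}

Throughout, $L=K_1\cup\dots\cup K_\ell$ is an oriented link in $S^3$ with a base point on $K_1$. We fix a connected diagram $D$ of $L$ with $n\geq 1$ crossings, of which $n_+$ are positive and $n_-$ negative. We write $Kh^{i,j}$ and $\widetilde{Kh}{}^{i,j}$ for unreduced and reduced Khovanov homology, with homological degree $i$ and quantum degree $j$.\footnote{Remark 1.6 of \cite{AP} converts these gradings to the framed ones used there. Diagonals correspond to diagonals.} A {\it diagonal} is a level set of $\delta=j/2-i$, and adjacent diagonals differ by $1$ in $\delta$. The {\it weight} of a homogeneous element is
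$$\omega=3i-j,\qquad\mbox{so that}\qquad \delta=(i-\omega)/2 .$$
The variable $h$ has bidegree $(0,-2)$, hence weight $2$. We put $f(x)=x^2-hx$.

\begin{definition}[Reduced Bar-Natan complex \cite{BN}]\label{1.1}\ \\
A Kauffman state $s$ assigns a $0$- or $1$-smoothing to each crossing. If $s$ has $m$ one-smoothings and $r$ circles, let
$$R_s=\Z[h][x_O]/(f(x_O)),$$
with one variable $x_O$ of bidegree $(0,-2)$ for each circle $O$, and $x_O=0$ for the circle through the base point. The element $1\in R_s$ has bidegree $(m-n_-,\ r-1+m+n_+-2n_-)$. The complex $\cC$ is $\bigoplus_sR_s$. Up to the usual signs, a merge identifies two variables, and a split into circles $O,O'$ is multiplication by $x_O+x_{O'}-h$.
\end{definition}

The homology of $\cC/h\cC$ is $\widetilde{Kh}(L)$. The coefficient of $h$ in the differential induces an operator $b$ of bidegree $(1,2)$ on $\widetilde{Kh}(L)$, with any coefficients. In $\cC$ we have $j\equiv\ell-1$ mod $2$. Thus the parity of the weight determines the parity of the homological degree:
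\begin{equation}\label{parity}
\omega\equiv i+\ell-1 \pmod 2 .
\end{equation}

We use two known theorems.

\begin{property}[Lee \cite{Lee}, Turner \cite{Tu}]\label{1.2}\ \\
For $\F=\Q$ or $\Z_2$, the homology of $\cC\otimes\F[h^{\pm1}]$ has rank $2^{\ell-1}$ over $\F[h^{\pm1}]$ and lies in even homological degrees.
\end{property}

\begin{property}[Xie and Zhang \cite{XZ}]\label{1.3}\ \\
If $Kh(L;\Z_2)$ has dimension $2^\ell$, then $L$ is a forest of unknots.
\end{property}

The next lemma is known for knots (\cite{KWZ}, Proposition 9.3; \cite{Ch-2}, Lemma 2.1), and the argument for links is the same. It shows that the connecting map in the exact sequence of \cite{AP}, Theorem 7.3, is $\pm 2b$.

\begin{lemma}\label{1.4}
$Kh(L;\Z)$ has no 2-torsion if and only if $\widetilde{Kh}(L;\Z)$ has no 2-torsion and $b=0$ over $\Q$. In that case $b=0$ over $\Z_2$ too, and
$$Kh^{i,j}(L;\Q)\cong \widetilde{Kh}{}^{i,j-1}(L;\Q)\oplus\widetilde{Kh}{}^{i,j+1}(L;\Q).$$
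For every link, $\dim Kh(L;\Z_2)=2\dim\widetilde{Kh}(L;\Z_2)$.
\end{lemma}
\begin{proof}
In the unreduced Khovanov complex, let $y_O$ be the variable of a circle $O$ and $y$ that of the based circle. The elements $x_O=y_O-y$ satisfy $x_O^2=-2yx_O$, and $y_O+y_{O'}=x_O+x_{O'}+2y$. Hence the unreduced complex is obtained from $\cC$ by the change of rings $\Z[h]\to\Z[y]/(y^2)$, $h\mapsto-2y$. It follows that
\begin{align*}
\dim Kh(L;\Z_2)&=2\dim\widetilde{Kh}(L;\Z_2),\\
\dim Kh(L;\Q)&=2\dim\widetilde{Kh}(L;\Q)-2\,{\rm rank}_\Q\, b .
\end{align*}
Homology has no 2-torsion exactly when its dimensions over $\Z_2$ and $\Q$ agree. This gives the equivalence and the splitting. Finally, if $\widetilde{Kh}(L;\Z_{(2)})$ is free and $b=0$ over $\Q$, then $b$ vanishes on this module and on its reduction $\widetilde{Kh}(L;\Z_2)$.
\end{proof}

\section{Ballinger's complex over $\Z[h]$}\label{2}

All brackets below are graded commutators, and the parity of an operator is the parity of its weight.

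Give each edge $e$ of $D$ a variable $x_e$ of weight $2$. At each crossing call one strand the first and the other the second. Let the first strand enter along the edge $a$ and leave along $a'$, and let the second enter along $g$ and leave along $g'$. Let $S$ be the quotient of $\Z[h][x_e]$ by the relations
$$x_a+x_g=x_{a'}+x_{g'}\ \mbox{ at every crossing},\qquad x_e=0\ \mbox{ on the based edge}.$$
To a crossing $c$ we attach three linear forms,
$$u_c=x_a-x_{g'},\qquad v_c=x_a+x_g-h,\qquad w_c=x_{a'}-x_a=x_g-x_{g'} .$$
At $c$, the sum of the squares of the outgoing variables exceeds that of the incoming ones by $2u_cw_c$. For cubes the excess is $3(x_a+x_g)u_cw_c$. We will see in a moment that $S$ is a polynomial ring. Summing over the crossings therefore gives
\begin{equation}\label{sums}
\sum_cu_cw_c=0,\qquad \sum_cu_cv_cw_c=0 .
\end{equation}

Color the faces of $D$ in checkerboard fashion, with a black face to the left of the based edge. Put $\bar x_e=x_e$ if the face to the left of $e$ is black, and $\bar x_e=h-x_e$ otherwise. Then $f(\bar x_e)=f(x_e)$, and the relation at a crossing becomes $\bar x_a+\bar x_{a'}=\bar x_g+\bar x_{g'}$. It says that $\bar x$ is a 1-cycle when the edges are oriented as boundaries of black faces. Therefore
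$$\bar x_e=\varphi_{\rm black}-\varphi_{\rm white},$$
where the face variables $\varphi$ vanish on the two faces along the based edge. So $S$ is the polynomial ring in $h$ and the $n$ other face variables.

The form $u_c$ belongs to the oriented smoothing of $c$, and $v_c$ to the unoriented one. Up to sign, the form belonging to a smoothing is the difference of the labels $\bar x$ at the two ends of either of its arcs. It is also the difference of the variables of the two faces which the smoothing joins. Modulo this form the two arcs have labels $x,x'$, the other form is $\pm(x-x')$, and $w_c=\pm(x+x'-h)$.

Let $\cN_c$ be the free $S$-module with basis $p_u,q_u,p_v,q_v$. We omit the index $c$ when one crossing is considered. Define four operators, each zero on the basis elements not listed:
$$\begin{array}{llll}
U:&p_u\mapsto q_u,\quad q_v\mapsto wp_v;\qquad& V:&p_v\mapsto q_v,\quad q_u\mapsto wp_u;\\[2pt]
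\Sigma^+:&p_u\mapsto q_v,\quad q_u\mapsto-wp_v;\qquad&\Sigma^-:&p_v\mapsto-q_u,\quad q_v\mapsto wp_u .
\end{array}$$
They square to zero, $[U,V]=[\Sigma^+,\Sigma^-]=w$, and the other pairs anticommute. The product of any two of them is divisible by $w$.

At a positive crossing put $\Sigma=\Sigma^+$ and $\chi=\Sigma^-$, and give $p_u,q_u,p_v,q_v$ weights $0,1,2,3$ and heights $0,0,1,1$. At a negative crossing put $\Sigma=\Sigma^-$ and $\chi=\Sigma^+$, and give these weights and heights to $p_v,q_v,p_u,q_u$.

\begin{definition}\label{2.1}
Let $\cN$ be the graded tensor product of the modules $\cN_c$ over $S$, with weight lowered by $2n$ and height lowered by $n_-$. Put
$$Q=\sum_c(u_cU_c+v_cV_c),\qquad \partial=Q+\sum_c\Sigma_c .$$
Let $F^i\subset\cN$ be spanned by the elements of height at least $i$. An operator has {\it order} $r$ if it maps each $F^i$ into $F^{i+r}$.
\end{definition}

The operators $Q$ and $\partial$ have weight $3$, and both square to $\sum u_cv_cw_c=0$. We record that
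\begin{equation}\label{homot}
[\partial,U_c]=v_cw_c,\qquad[\partial,V_c]=u_cw_c,\qquad[\partial,\chi_c]=w_c .
\end{equation}
Choose an edge on each component $K_k$, the based edge for $k=1$, and call its variable $X_k$. Thus $X_1=0$.

\begin{lemma}\label{2.2}\
\begin{enumerate}
\item[(i)] $(\cN,Q)$ deformation retracts $\Z[h]$-linearly onto its homology. This homology, with the differential induced by $\sum\Sigma_c$, is $\cC$. Height corresponds to $i$ and weight to $3i-j$.
\item[(ii)] $(\cN,\partial)$ deformation retracts $\Z[h]$-linearly onto its homology, which is the cyclic $S$-module
$$\Z[h][X_2,\dots,X_\ell]/(f(X_2),\dots,f(X_\ell))$$
with generator of weight $1-\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following standard fact. Take a tensor product of rank two factorizations with entries $(y_c,z_c)$, where $\sum y_cz_c=0$, the sequence $(y_c)$ is regular, and $S/(y_c)$ is free over $\Z[h]$. Its differential is the Koszul differential of $(y_c)$ plus a term which raises the Koszul degree. The Koszul complex deformation retracts onto $S/(y_c)$ in Koszul degree zero. By the perturbation lemma \cite{Cr}, so does the whole complex, and the projection is still $S$-linear.

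(i) The complex $(\cN,Q)$ is a direct sum over the states. Fix a state $s$ with $r$ circles and $m$ one-smoothings. Let $l_c\in\{u_c,v_c\}$ be the form belonging to its smoothing at $c$, and let $l'_c$ be the other form. The summand of $s$ is the product of the factorizations $(l_c,l'_cw_c)$.

Choose a spanning tree $T$ in the graph whose vertices are the circles of $s$ and whose edges are the crossings. Changing the smoothings at $T$ gives a state with one circle. In that state the joined faces form two trees, one black and one white, so its $n$ forms and $h$ are coordinates on $S$. Hence $S/(l_c:c\notin T)$ is a polynomial ring over $\Z[h]$ in $r-1$ variables. It maps onto $S/(l_c:\mbox{all }c)=\Z[h][x_O]$, which also has $r-1$ variables, so the two rings are equal. In this ring $l'_cw_c=\pm(f(x_O)-f(x_{O'}))$ for the circles $O,O'$ meeting at $c$. Thus the $l_c$ for $c\notin T$ and the $l'_cw_c$ for $c\in T$ form a regular sequence with quotient $R_s$. The generator has weight $2m+(n-r+1)-2n$, which is the value of $3i-j$ on $1\in R_s$.

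To identify the maps we argue as in \cite{Ch-2}, Proposition 3.2. Between adjacent states, $\Sigma_c$ and $\chi_c$ induce $S$-linear maps in opposite directions, whose composites are $w_c$. By weight, the one in the merging direction sends $1$ to an integer. This integer divides $x_O+x_{O'}-h$, so it is $\pm1$, and the other map sends $1$ to $\pm(x_O+x_{O'}-h)$. All composites along two edges of the cube are nonzero and all squares anticommute. Hence the signs become the standard ones after changing signs of generators.

(ii) In $\cN_c$ cancel the arrow of $\Sigma_c$ with coefficient $\pm1$. What remains is the factorization $(\pm w_c,\pm u_cv_c)$ on the generators of weights $1$ and $2$. The ring $S$ is generated by $h,X_2,\dots,X_\ell$ and the $w_c$, subject only to the condition that the jumps $\pm w_c$ along each component add up to zero. Choose $\ell-1$ crossings forming a spanning tree $T$ on the set of components. The $w_c$ with $c\notin T$ are then part of a coordinate system, with quotient $\Z[h][X_2,\dots,X_\ell]$. In this quotient $u_cv_c=\pm(f(X_k)-f(X_m))$ for a crossing between $K_k$ and $K_m$. The fact above applies again, and the generator has weight $2(n-\ell+1)+(\ell-1)-2n=1-\ell$.
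\end{proof}

\begin{lemma}\label{2.3}
Let $\F$ be a field and $M=\widetilde{Kh}(L;\F)$. There is an $\F[h]$-linear differential
$$d=d_1+d_3+d_5+\cdots$$
of weight $3$ on $M[h]$, where $d_r$ raises the homological degree by $r$, with the following properties.
\begin{enumerate}
\item[(i)] $(M[h],d_1)$ is a bigraded deformation retract of $\cC\otimes\F$, with inclusion $\iota_0$ and projection $\pi_0$, and $d_1\equiv hb$ modulo $h^2$.
\item[(ii)] There are $\F[h]$-linear chain maps $\iota:M[h]\to\cN\otimes\F$ and $\pi:\cN\otimes\F\to M[h]$ of weight $0$ and order $0$, and an $\F[h]$-linear map $\kappa$ of weight $-3$ and order $-1$, such that $\pi\iota=1$ and $1-\iota\pi=[\partial,\kappa]$.
\item[(iii)] If a chain map $P$ of order $0$ on $\cN\otimes\F$ induces $P_0$ on $\cC\otimes\F$, then the part of $\pi P\iota$ preserving the homological degree is $\pi_0P_0\iota_0$.
\end{enumerate}
\end{lemma}
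\begin{proof}
Apply the perturbation lemma twice. First perturb the retraction of Lemma 2.2(i) by $\sum\Sigma_c$, which raises the height. This gives a differential on the module $\cC\otimes\F$ whose first term is the Bar-Natan differential. By (\ref{parity}), all its terms change the homological degree by odd numbers.

Next choose a bigraded deformation retraction of $(\cC/h\cC)\otimes\F$ onto $M$. Its homotopy has order $-1$. Extend it $\F[h]$-linearly, and perturb by all the remaining terms of the differential. These have order $1$, and their coefficients strictly raise the quantum degree on $\cC/h\cC$. So the perturbation series are finite and have the stated orders. Their height preserving parts involve only the Bar-Natan differential, which gives (i) and (iii).
\end{proof}

The coefficient of $h^m$ in $d_r$ is an operator on $M$ which
\begin{equation}\label{degrees}
\mbox{changes $\omega$ by $3-2m$ and changes $\delta$ by $m+(r-3)/2$.}
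\end{equation}

We need one more family of homotopies.

\begin{lemma}\label{2.4}
For each edge $e$ there is an $S$-linear operator $\theta_e$ on $\cN$, of weight $1$ and order $0$, with $[\partial,\theta_e]=f(x_e)$. Its height preserving part preserves the summand of each state.
\end{lemma}
\begin{proof}
Differentiate the identity $(uU+vV+\Sigma)^2=uvw$ formally with respect to $w$. This gives an operator $W$ of order $0$ with $[\partial,W]=uv$. By (\ref{homot}),
\begin{gather*}
f(x_{a'})-f(x_a)=[\partial,V+U],\qquad f(x_{g'})-f(x_g)=[\partial,V-U],\\
f(x_a)-f(x_g)=[\partial,W-U].
\end{gather*}
Since $D$ is connected and $f(x_e)=0$ on the based edge, a sum of such operators does the job.
\end{proof}

\section{Lee classes of minimal weight}\label{3}

In this section the coefficients are rational and the link is arbitrary.

\begin{theorem}\label{3.1}\ \\
Let $z\in M=\widetilde{Kh}(L;\Q)$ be a homogeneous element whose weight is the smallest weight occurring in $M$. Assume that $d_1z=d_3z=0$ in $M[h]$, and that $z$ is nonzero in the homology of $(M[h^{\pm1}],d_1)$. Then $z$ has weight $1-\ell$.
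\end{theorem}

We construct an operator which measures the weight on the homology of $\cN$, although each of its terms begins by lowering the weight. Put $T_k=2X_k-h$, and let $\theta_k$ be the operator of Lemma 2.4 with $[\partial,\theta_k]=f(X_k)$. Then
\begin{equation}\label{square}
T_k^2=h^2+4[\partial,\theta_k].
\end{equation}
For $k\geq2$, let $\tau_k$ be the derivation of $S$ which sends the variables of the edges of $K_k$ to $1$, and sends $h$ and the other edge variables to $0$. Let $\tau_1$ send $h$ to $-2$, the variables of $K_1$ to $0$, and the other edge variables to $-1$. In both cases $\tau_k(2x_e-h)$ is $2$ for $e\subset K_k$ and $0$ otherwise. Derivations act on $\cN$ coefficientwise.

\begin{lemma}\label{3.2}
For $k=1,\dots,\ell$ there are operators $\xi_k$ of weight $-1$ and order $-1$, and $E_k$ of weight $-2$ and order $-2$, defined on $\cN$ over $\Z$, such that $\xi_k$ and $E_k-\tau_k$ are $S$-linear and\footnote{The $\xi_k$ are the sums of dot sliding homotopies which occur in the link splitting spectral sequence \cite{BS}. The quadratic term of $E_k$ is modeled on Sano's operator $e$ \cite{Sa} and on the operator $F_2$ of Gorsky, Hogancamp and Mellit \cite{GHM}.}
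$$[\partial,\xi_k]=0,\qquad \sum_k\xi_k=0,\qquad[\partial,E_k]=-T_k\xi_k .$$
\end{lemma}
\begin{proof}
Travel along $K_k$ from its chosen edge, and number the passages through crossings by $t=1,\dots,m$. Let $x_0=X_k,x_1,\dots,x_m=X_k$ be the successive edge variables. If passage $t$ goes through the crossing $c$, let $\epsilon=1$ on the first strand and $\epsilon=-1$ on the second, and put
$$\chi_t=\epsilon\chi_c,\qquad A_t=V_c+\epsilon U_c,\qquad B_t=A_t\chi_c/w_c .$$
The last operator is well defined because $A_t\chi_c$ is divisible by $w_c$. We have $v_c+\epsilon u_c=x_{t-1}+x_t-h$. So (\ref{homot}) gives
$$[\partial,\chi_t]=x_t-x_{t-1},\qquad[\partial,B_t]=(x_{t-1}+x_t-h)\chi_t-A_t .$$
Put $\xi_k=\sum_t\chi_t$. Then $[\partial,\xi_k]=0$. Also $\sum_k\xi_k=0$, since the two passages through a crossing have opposite signs. Summing telescopically,
$$\Big[\partial,\sum_{t<t'}\chi_t\chi_{t'}\Big]=\sum_t(x_{t-1}+x_t-2X_k)\chi_t .$$
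Finally $\tau_kw_c=0$, and each passage of $K_k$ through $c$ contributes $1$ to $\tau_kv_c$ and $\epsilon$ to $\tau_ku_c$. Hence $[\partial,\tau_k]=-\sum_tA_t$. The operator
$$E_k=\tau_k-\sum_tB_t+\sum_{t<t'}\chi_t\chi_{t'}$$
therefore satisfies $[\partial,E_k]=(h-2X_k)\xi_k$.
\end{proof}

\begin{definition}\label{3.3}
The {\it Euler operator} is $Y=\sum_k(T_kE_k+4\theta_k\xi_k)$.
\end{definition}

It has weight $0$ and order $-2$. It is a chain map, because $[\partial,Y]=-h^2\sum\xi_k=0$ by (\ref{square}). For any $x\in\cN$ and any $\eta_1,\dots,\eta_\ell\in\cN$ with $\sum\eta_k=0$, equation (\ref{square}) also gives
\begin{equation}\label{key}
Yx=\sum_kT_ky_k+4\sum_k\theta_k\rho_k-4\,\partial\sum_k\theta_k\eta_k,
\end{equation}
where
\begin{equation}\label{key2}
\rho_k=\xi_kx-\partial\eta_k,\qquad y_k=E_kx+T_k\eta_k,\qquad \partial y_k=E_k\partial x-T_k\rho_k .
\end{equation}

\begin{lemma}\label{3.4}
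On a homology class of weight $\omega$ in $\cN\otimes\Q[h^{\pm1}]$, the operator $Y$ is multiplication by $\omega+\ell-1$.
\end{lemma}
\begin{proof}
Let the cycle $x$ represent the generator in Lemma 2.2(ii). Before $h$ is inverted, every cycle of weight less than $1-\ell$ is a boundary. So we can choose $\eta_k$ with $\partial\eta_k=\xi_kx$ for $k\geq2$, and put $\eta_1=-\sum_{k\geq2}\eta_k$. Then all $\rho_k$ vanish. The $y_k$ are cycles of weight $-1-\ell$, hence boundaries. By (\ref{key}), $Yx$ is a boundary.

The rational homology is generated from $[x]$ by $T_1=-h,T_2,\dots,T_\ell$. These have weight $2$, and $[Y,T_k]=2T_k$. This proves the formula. Since $Y$ is a derivation plus an $S$-linear operator, both $Y$ and the formula extend when $h$ is inverted.
\end{proof}

We can now prove Theorem 3.1.

\begin{proof}
Let $z$ have homological degree $i$ and weight $\omega$. By Property 1.2, $i$ is even. Put $x=\iota z$, so that $x\in F^i$ and $\partial x\in F^{i+5}$. The module $M[h]$ is zero in weights below $\omega$. By Lemma 2.3(ii), every $y\in\cN\otimes\Q$ of weight below $\omega$ therefore satisfies
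$$y=\partial\kappa y+\kappa\partial y .$$
Take $\eta_k=\kappa\xi_kx$. These add up to zero, and $\rho_k=-\kappa\xi_k\partial x\in F^{i+3}$. By (\ref{key2}), $\partial y_k\in F^{i+3}$. As $y_k$ has weight $\omega-2$, it lies in $\im\partial+F^{i+2}$. Now (\ref{key}) gives
\begin{equation}\label{high}
Yx\in\im\partial+F^{i+2}.
\end{equation}

Invert $h$, so that $d_1$ becomes exact in odd degrees. The $d$-cycle $dz$ lies in odd degrees $\geq i+5$. Removing its lowest term repeatedly, we find $z'$ of weight $\omega$, in degrees $\geq i+4$, with $dz'=dz$. Then $\iota(z-z')$ is a cycle, and $Y\iota z'\in F^{i+2}$. By Lemma 3.4 and (\ref{high}),
$$(\omega+\ell-1)\,\iota(z-z')\in\im\partial+F^{i+2}.$$

Suppose that $\omega\neq1-\ell$. Applying $\pi$, we find $y$ in odd degrees such that $dy=z$ modulo degrees $\geq i+2$. If the lowest term of $y$ has degree less than $i-1$, it is a $d_1$-cycle. It is then a $d_1$-boundary, and can be removed without changing $dy$. So we may assume that $y$ starts in degree $i-1$. But then $z$ is a $d_1$-boundary, contrary to the hypothesis.
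\end{proof}

\section{The differential $d_3$ modulo 2}\label{4}

In this section the coefficients are $\Z_2$ and the link is again arbitrary. For knots, Cheng showed that $hd_3$ vanishes on the homology of $\cC/(2,h^2)$ (\cite{Ch-2}, Section 2). We prove a version for links by constructing a symmetry of $\cN$.

\begin{theorem}\label{4.1}\ \\
Let $M=\widetilde{Kh}(L;\Z_2)$. There is an operator $J$ on $M[h]$, commuting with $h^2$, such that $hd_3=[d_1,J]$. In particular, if $b=0$ on $M$, then $d_3$ is divisible by $h$.
\end{theorem}

Squaring is additive modulo $2$. So $f$ is additive on linear forms, and there is a derivation $\Phi$ of $S\otimes\Z_2$ with $\Phi(\lambda)=\lambda^2$ for every linear form $\lambda$. Note also that $u_c+v_c+w_c=h$ modulo $2$.

\begin{lemma}\label{4.2}
There is a chain map $\cL$ on $\cN\otimes\Z_2$, of weight $2$ and order $0$, such that $\cL+\Phi$ is $S$-linear. Its height preserving part preserves the summand of each state.
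\end{lemma}
\begin{proof}
Let $\partial_c=uU+vV+\Sigma$, and let $\Phi(\partial_c)$ be obtained by applying $\Phi$ to its entries. We claim that
\begin{equation}\label{local}
\Phi(\partial_c)+f(u)(U+V)+uwV=[\partial_c,N_c],
\end{equation}
where $N_c$ is diagonal in the basis $p_u,q_u,p_v,q_v$. Its entries are $(0,h,w+h,0)$ at a positive crossing and $(0,h,h,w)$ at a negative one. Indeed, using $u+v+w=h$, the left side has the following entries:
$$\begin{array}{ll}
p_u\to q_u:& u^2+f(u)=h\cdot u,\\
q_u\to p_u:& vw(v+w)+wf(u)+uw^2=h\cdot vw,\\
p_v\to q_v:& v^2+f(u)+uw=(w+h)\cdot v,\\
q_v\to p_v:& uw(u+w)+wf(u)=(w+h)\cdot uw .
\end{array}$$
On the two arrows of $\Sigma$, with coefficients $1$ and $w$, its entries are $0$ and $w\cdot w$. In each case the factor is the sum of the entries of $N_c$ at the two ends of the arrow. This proves (\ref{local}).

It remains to write the sums over $c$ of the two extra terms in (\ref{local}) as brackets with $\partial$. Put $Z_1=\sum_{c<c'}V_cV_{c'}$. By (\ref{sums}) and (\ref{homot}),
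$$[\partial,Z_1]=\sum_cu_cw_cV_c .$$
Next, $\sum u_cw_c=0$ is a linear syzygy among the linear forms $w_c$. Such a syzygy is a sum of Koszul syzygies and of multiples of constant relations, as one sees by passing to a maximal independent subset of the $w_c$. Thus
$$u_c=\sum_{c'}a_{cc'}w_{c'}+\sum_\nu m_{\nu c}\lambda_\nu .$$
Here $(a_{cc'})$ is a symmetric matrix over $\Z_2$ with zero diagonal, the $\lambda_\nu$ are linear forms, and the $m_{\nu c}\in\Z_2$ satisfy $\sum_cm_{\nu c}w_c=0$.

Put $\alpha_c=U_c+V_c$, so that $[\partial,\alpha_c]=f(w_c)$. By additivity of $f$, each $\sum_cm_{\nu c}\alpha_c$ commutes with $\partial$. Since $f(h)=0$, Lemma 2.4 provides operators $\theta_\nu$ with $[\partial,\theta_\nu]=f(\lambda_\nu)$. So
$$Z_2=\sum_{c<c'}a_{cc'}\alpha_c\alpha_{c'}+\sum_{\nu,c}m_{\nu c}\,\theta_\nu\alpha_c$$
satisfies $[\partial,Z_2]=\sum_cf(u_c)\alpha_c$. By (\ref{local}), $\cL=\Phi+\sum_cN_c+Z_1+Z_2$ commutes with $\partial$.
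\end{proof}

Let $G$ be multiplication by $(j-\ell+1)/2$ modulo $2$ on elements of quantum degree $j$. The next lemma is modeled on Lemma 4.2 of \cite{Ch-2}.

\begin{lemma}\label{4.3}
There is a linear form $\lambda\in S\otimes\Z_2$ such that $\cL+\lambda$ induces $hG$ on $\cC\otimes\Z_2$.
\end{lemma}
\begin{proof}
On the cyclic module $R_s$, the map induced by $\cL$ is $\Phi$ plus multiplication by a linear form. In $R_s$ every linear form $\mu$ satisfies $\mu^2=h\mu$, so $\Phi$ is $h$ times the polynomial degree. Thus the induced map differs from $hG$ by multiplication by a linear form $\lambda_s\in R_s$. This difference commutes with the differential of $\cC$.

Regard $\lambda_s$ as a linear function on the $\Z_2$-vector space
$$\Lambda_s=\Z_2\oplus\Lambda_s^{\rm black}\oplus\Lambda_s^{\rm white}$$
of those values of $h$ and the face variables for which faces joined in $s$ have equal values. For adjacent states, one of these spaces contains the other. The two functions agree on the smaller space, because a merge is the restriction map and a split is an injective $S$-linear map. In particular all the $\lambda_s$ agree on the first summand.

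Let $s_0$ be the state which joins white faces at every crossing. Then $\Lambda_{s_0}^{\rm black}$ is the space of all values of the black variables. Any state $s$ is reached from $s_0$ by a path along which $\Lambda^{\rm black}$ only decreases. Hence $\lambda_s=\lambda_{s_0}$ on $\Lambda_s^{\rm black}$. The same holds for white faces with the opposite state. So all the $\lambda_s$ are restrictions of one linear form $\lambda$.
\end{proof}

Theorem 4.1 follows quickly.

\begin{proof}
The map $\pi(\cL+\lambda)\iota$ commutes with $d$ and with $h^2$. By (\ref{parity}), it changes the homological degree by even numbers. By Lemmas 2.3(iii) and 4.3, its part of degree $0$ is $\pi_0hG\iota_0=hG$. Let $J$ be its part of degree $2$. The part of degree $3$ in its commutator with $d$ gives $[hG,d_3]=[d_1,J]$. Since $d_3$ raises the quantum degree on $M[h]$ by $6$, we have $[hG,d_3]=hd_3$. If $b=0$, then $d_1$ is divisible by $h^2$, and so is $[d_1,J]$.
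\end{proof}

\section{Links supported on three diagonals}\label{5}

\begin{theorem}\label{5.1}\ \\
Let $L$ be a link such that $Kh(L;\Q)$ is supported on at most three adjacent diagonals. Then either $L$ is a forest of unknots, or $Kh(L;\Z)$ contains an element of order $2$.
\end{theorem}

Until the end of the proof, assume that $L$ is supported on three adjacent diagonals and has no 2-torsion. By Lemma 1.4, $\widetilde{Kh}(L;\Z_2)$ and $\widetilde{Kh}(L;\Q)$ have the same bigraded dimensions, they lie on two adjacent diagonals, and $b=0$ on both.

We start with $M=\widetilde{Kh}(L;\Z_2)$. Write $M=M^0\oplus M^1$, where $\delta$ is larger by one on $M^1$, and split each part according to the parity of $i$. By (\ref{degrees}) and $b=0$, we have $d_1=h^2\Delta$. By (\ref{degrees}) and Theorem 4.1, the only term of $d$ which survives at $h=0$ is the constant term $\nabla$ of $d_5$. Both operators map $M^0$ to $M^1$, vanish on $M^1$, and change the parity of $i$. Moreover
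\begin{center}
$\Delta$ lowers the weight by $1$,\qquad $\nabla$ raises the weight by $3$.
\end{center}

By Property 1.2, the homology of $(M,\Delta)$ lies in even degrees. By Lemmas 2.2(ii) and 2.3(ii), the homology of $(M,\nabla)$ is $\Z_2[X_2,\dots,X_\ell]/(X_k^2)$, so
\begin{equation}\label{window}
H(M,\nabla)\ \mbox{lies in the weights}\ 1-\ell,\ 3-\ell,\ \dots,\ \ell-1 .
\end{equation}
By (\ref{parity}), it too lies in even degrees. Consequently
\begin{equation}\label{onto}
\begin{array}{l}
\Delta,\nabla:M^0_{\rm ev}\to M^1_{\rm odd}\ \mbox{ are surjective},\\[3pt]
\Delta,\nabla:M^0_{\rm odd}\to M^1_{\rm ev}\ \mbox{ are injective}.
\end{array}
\end{equation}

The range of weights in (\ref{window}) grows with the number of components. The next lemma compensates for this exactly.

\begin{lemma}\label{5.2}
If $M^1_{\rm odd}\neq0$, then its largest and smallest weights differ by at least $2(\ell-1)$.
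\end{lemma}
\begin{proof}
For $k\geq2$ the operator $E_k$ is $h$-linear, and $T_k=0$ modulo $(2,h)$. So $E_k$ is a chain map on $\cN/(2,h)$, and $[E_k,X_m]=\delta_{km}$ for $k,m\geq2$. The operators $\bar E_k=\pi E_k\iota$ and $\bar X_m=\pi X_m\iota$ on $M$ commute with $\nabla$, and
$$[\bar E_k,\bar X_m]=\delta_{km}+[\nabla,\ \pi(E_k\kappa X_m+X_m\kappa E_k)\iota].$$
The last bracket raises the homological degree by at least $5-3=2$. Thus the part of $[\bar E_k,\bar X_m]$ of homological degree zero is $\delta_{km}$.

The operator $\bar E_k$ has weight $-2$ and order $-2$. Its part of degree $-2$ preserves the diagonal, and its other parts raise $\delta$. So it preserves $M^1_{\rm odd}$ and has degree $-2$ there.

The operator $\bar X_m$ has weight $2$ and order $0$. On $M^1_{\rm odd}$ it has a part of degree $0$ with values in $M^0_{\rm odd}$, and a part of degree $2$ with values in $M^1_{\rm odd}$. The first part vanishes, because $\bar X_m$ commutes with $\nabla$, which is zero on $M^1$ and injective on $M^0_{\rm odd}$.

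Hence all these operators preserve $M^1_{\rm odd}$, and they satisfy $[\bar E_k,\bar X_m]=\delta_{km}$ on it exactly. Let $y\neq0$ have the smallest weight in $M^1_{\rm odd}$. Then every $\bar E_ky$ is zero, and therefore
$$\bar E_2\cdots\bar E_\ell\ \bar X_\ell\cdots\bar X_2\,y=y .$$
So $\bar X_\ell\cdots\bar X_2\,y$ is nonzero, and its weight exceeds that of $y$ by $2(\ell-1)$.
\end{proof}

\begin{lemma}\label{5.3}
If $M^1_{\rm odd}\neq0$, then the smallest weight $\omega$ of $M$ satisfies $\omega\leq-\ell-3$ and occurs in $M^0_{\rm ev}$. Furthermore, $M^1_{\rm odd}$ has weights $\geq\omega+3$ and $M^0_{\rm odd}$ has weights $>\omega+3$.
\end{lemma}
\begin{proof}
Let $\mu$ be the largest weight in $M^1_{\rm odd}$. As $\Delta$ is surjective, $M^0_{\rm ev}$ has a nonzero element of weight $\mu+1$. By maximality of $\mu$ it is a $\nabla$-cycle, and it is not a boundary because it lies in $M^0$. So $\mu+1\leq\ell-1$ by (\ref{window}). By Lemma 5.2, the smallest weight in $M^1_{\rm odd}$ is at most $\mu-2(\ell-1)\leq-\ell$. Call this weight $\omega+3$.

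As $\nabla$ is surjective, the weight $\omega$ occurs in $M^0_{\rm ev}$. An element of $M^0_{\rm ev}$ of smaller weight would be a $\nabla$-cycle which is not a boundary, contradicting (\ref{window}).

It remains to consider $M^1_{\rm ev}$ and $M^0_{\rm odd}$. If the first is zero, so is the second, by (\ref{onto}). Otherwise let $\omega'$ be the smallest weight in $M^1_{\rm ev}$. As $\Delta$ is injective, $M^0_{\rm odd}$ has weights $\geq\omega'+1$. Thus the elements of weight $\omega'$ in $M^1_{\rm ev}$ are not $\nabla$-boundaries, and $\omega'\geq1-\ell$ by (\ref{window}). So both spaces have weights $\geq1-\ell>\omega+3$.
\end{proof}

We now complete the proof of Theorem 5.1.

\begin{proof}
Suppose that $M^1_{\rm odd}\neq0$. Lemma 5.3 is a statement about bigraded dimensions, so it holds for the rational homology as well. From now on $M$ and $d$ are taken over $\Q$.

Choose a nonzero $z\in M^0_{\rm ev}$ of the minimal weight $\omega$. The element $dz\in M[h]$ has weight $\omega+3$ and lies in odd degrees. By Lemma 5.3 it belongs to $M^1_{\rm odd}$ and involves no positive power of $h$. By (\ref{degrees}) this means $dz=d_5z$, so $d_1z=d_3z=0$. Since $b=0$ over $\Q$, the image of $d_1$ lies in $M^1[h]$. Hence $z$ is not a $d_1$-boundary, even when $h$ is inverted. Theorem 3.1 gives $\omega=1-\ell$, whereas $\omega\leq-\ell-3$. This contradiction shows that $M^1_{\rm odd}=0$.

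The mirror image of $L$ satisfies the same assumptions. Its homology is dual to that of $L$, with both gradings reversed, so the two diagonals change places. Hence $M^0_{\rm odd}=0$ too.

Thus $M$ lies in even homological degrees, and $d_1=0$. By Property 1.2, $\dim M=2^{\ell-1}$. By Lemma 1.4, $\dim Kh(L;\Z_2)=2^\ell$. By Property 1.3, $L$ is a forest of unknots.
\end{proof}

\section{Almost alternating links and Turaev genus one}\label{6}

Let $|s_+|$ and $|s_-|$ be the numbers of circles in the two extreme states of a connected diagram with $n$ crossings. The Turaev genus of the diagram is $\frac12(n+2-|s_+|-|s_-|)$. If it equals $g$, then the reduced Khovanov homology lies on $g+1$ adjacent diagonals \cite{CKS}, and so the unreduced rational homology lies on $g+2$. A link is almost alternating if it has a diagram which one crossing change makes alternating.

\begin{corollary}\label{6.1}
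Let $L$ be almost alternating, or have a diagram of Turaev genus at most one. More generally, let $L$ be obtained by connected and split sums from links satisfying the hypothesis of Theorem 5.1. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $Kh(L;\Z)$ has no element of order $2$;
\item[(ii)] $Kh(L;\Z)$ is torsion free;
\item[(iii)] $L$ is a forest of unknots.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) follows from Theorem 6.2 of \cite{AP} and the K\"unneth formula, and (ii)$\Rightarrow$(i) is trivial.

A connected alternating diagram has Turaev genus zero, and a crossing change alters each of $|s_\pm|$ by one. So every connected piece of an almost alternating diagram has Turaev genus at most one, and Theorem 5.1 applies to it.

It remains to see that (i) passes from a sum to its summands. For a connected sum, put the base point on the summing arc. Over a field, the reduced homology is then the tensor product of the reduced homologies of the summands, and $b=b_1\otimes1\pm1\otimes b_2$. So both conditions of Lemma 1.4 pass to the summands. A split sum is an iterated connected sum with a trivial two-component link in the middle.
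\end{proof}

\begin{example}\label{6.2}\ \\
Montesinos links, and in particular pretzel links, are alternating or almost alternating \cite{AK}. Hence each of them is a forest of unknots or has 2-torsion. Thickness grows under connected sum, so Corollary 6.1 also covers links of arbitrarily large thickness.
\end{example}

\begin{example}\label{6.3}\ \\
The following formal complex shows why we use both characteristics. Take $\ell=1$ and generators $z,z',y$ in bidegrees $(0,4)$, $(4,12)$, $(5,16)$, with
$$d_5z=y,\qquad d_1z'=h^2y .$$
It lies on two adjacent diagonals and has $b=0$ and $d_3=0$. It is consistent with Property 1.2, Lemma 2.2(ii) and all the mod 2 arguments of Section 5. However, $z$ has weight $-4$, so Theorem 3.1 excludes this complex over $\Q$.
\end{example}

\begin{remark}\label{6.4}\ \\
Theorems 3.1 and 4.1 hold for all links, and thickness enters only in Section 5. If the reduced homology occupies three diagonals, a class of minimal weight may lie on the middle one. It can then support $d_5$ and also be hit by $d_1$ after inverting $h$. Theorem 3.1 says nothing about such a class, and we do not know how to rule it out. Note also that we obtain an element of order $2$, as the conjecture asks, whereas for knots Cheng obtains a direct summand $\Z_2$.
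\end{remark}

\end{document}
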